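\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\e{\epsilon}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\genus}{genus}
\newcommand{\norm}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary comparison of Morse area and Scharlemann-Thompson width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
Hoffoss and Maher showed that the Morse area of a closed hyperbolic
$3$-manifold lies between two constant multiples of its
Scharlemann-Thompson width. Their upper bound assumes a result of Pitts
and Rubinstein on minimal surfaces. We give a short, unconditional proof
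of both bounds, with the same upper constant $4\pi$, which uses no
minimal surfaces.
\end{abstract}

\section{Introduction}

Let $M$ be a closed hyperbolic $3$-manifold. We take $M$ to be connected
and orientable, as is implicit in \cite{hm}. A \emph{Morse function}
$f \colon M \to \R$ is a smooth function with non-degenerate critical
points and distinct critical values. We write $F_t$ for the level set
$f^{-1}(t)$, and $\area(f)$ for the supremum of the areas of the $F_t$,
which is finite by the Morse lemma. The \emph{Morse area} of $M$ is the
infimum of $\area(f)$ over all Morse functions.

The corresponding topological invariant comes from Scharlemann and
Thompson \cite{st}. The \emph{genus} of a closed orientable surface $S$
will mean the sum of the genera of its components. To make a
\emph{compression body} $C$, attach $2$-handles to $S \times [0,1]$
along $S \times \{0\}$, and fill every sphere on that side with a ball.
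Its \emph{top boundary} $\partial_+ C$ is $S \times \{1\}$, and the rest
of $\partial C$ is its \emph{lower boundary} $\partial_- C$. A
\emph{linear splitting} divides $M$ into possibly disconnected
compression bodies $C_1, \ldots, C_{2n}$ with
\[ \partial_+ C_{2i-1} = \partial_+ C_{2i}, \qquad
   \partial_- C_{2i} = \partial_- C_{2i+1}, \qquad
   \partial_- C_1 = \partial_- C_{2n} = \emptyset . \]
Its \emph{width} is the largest genus of a top boundary. The least width
of a linear splitting is the \emph{Scharlemann-Thompson width}, or
\emph{linear width}, of $M$.

\subsection{Results}

We give a new proof of the main theorem of Hoffoss and Maher \cite{hm}.

\begin{theorem} \label{theorem:main}
There is a universal constant $K > 0$ such that every closed hyperbolic
$3$-manifold $M$ satisfies
\[ K \cdot \textup{linear width}(M) \le \textup{Morse area}(M) \le
   4 \pi \cdot \textup{linear width}(M). \]
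\end{theorem}

In \cite{hm} the upper bound is conditional on a result announced by
Pitts and Rubinstein, which has since been proved by Ketover,
Liokumovich and Song \cite{kls}. That argument also needs thin position,
least area surfaces, and the foliations which Colding and Gabai
\cite{cg} obtain from mean curvature flow. The lower bound in \cite{hm}
relies on Kobayashi and Rieck's analysis \cite{kr} of how Voronoi cells
meet the thin part.

We use none of these results. Beyond textbook topology and hyperbolic
geometry, we need the Margulis Lemma, the relative isoperimetric
inequality in a ball, and the fact that one-vertex triangulations of a
surface are related by flips. Each is stated where it is used.

\subsection{Outline}

Section \ref{section:lower} proves the lower bound. We keep two ideas
from \cite{hm}: Voronoi cells are ordered by the median value of $f$
near their centers, and surfaces are closed up along the boundary tori
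of the thin part. The simplification is to make each Margulis tube a
single site of the Voronoi decomposition. Its cell is then a solid
torus and all the other cells are convex, so no cell has to be cut
along a tube. Other decompositions adapted to tubes appear in \cite{kr}
and in Liu \cite{liu}.

Section \ref{section:upper} proves the upper bound in three steps.
First, we straighten a linear splitting of width $g$ to a family of
singular surfaces, each made of at most $4g$ geodesic triangles. This is
the construction of Bachman, Cooper and White \cite{bcw} for Heegaard
splittings, which builds on Canary \cite{canary}. See Maher \cite{maher}
for sweepouts from generalized splittings, and Hass, Thompson and
Thurston \cite{htt} for an approach using harmonic maps. Second, we
record only the polyhedral regions which these surfaces enclose modulo
two, and make the regions nested by minimizing over a finite set. The
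argument is the one Bienstock and Seymour \cite{bs} used for graph
searching; see also Brightwell and Winkler \cite{bw}. Third, we write
down a function whose level sets follow the nested regions. It needs no
estimates near edges and vertices, because a neighborhood of a graph can
be collapsed with Lipschitz constant close to $1$. This step is in the
spirit of the Federer-Fleming deformation, and uses the familiar
logarithmic cutoff.

That a sweepout can be replaced by a Morse function at almost no cost in
area is a theorem of Chambers and Liokumovich \cite{cl}, who also use
cut and paste with nearly minimizing sets. We do not use their theorem.
Our second and third steps are a short direct proof of the polyhedral
version that we need.

\section{Area bounds width} \label{section:lower}

In this section we turn a Morse function $f$ into a handle
decomposition in which the genus at every stage is at most a constant
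times $\area(f)$.

\subsection{Voronoi cells with tubes as sites}

A \emph{tube} is an embedded closed metric neighborhood, possibly of
radius zero, of a simple closed geodesic. The Margulis Lemma
\cite[Chapter D]{bp} gives a universal $\mu > 0$ such that, for each
$\nu \le \mu$, the points of $M$ with injectivity radius at most $\nu$
form finitely many disjoint tubes. As $\nu$ increases, each tube grows
about a fixed core. Set $\e = \mu/10$, and from now on consider the
tubes for $\nu = 5\e$. Injectivity radius is $1$-Lipschitz, so their
$2\e$-neighborhoods are still disjoint embedded solid tori.

Among the points at distance at least $\e$ from the tubes, choose a
maximal set $x_1, \ldots, x_n$ with pairwise distances at least $\e$.
The \emph{sites} are the tubes and the points $x_i$. Distinct sites are
more than $\e/2$ apart, and every point of $M$ is at distance less than
$\e$ from some site. These are the only properties of the sites we use,
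and they survive a small perturbation of the $x_i$.

The \emph{cell} of a site is the set of points which are at least as
close to it as to any other site. We write $V_i$ for the cell of $x_i$,
and call the other cells \emph{tube cells}. A \emph{face} is a non-empty
intersection $V_i \cap V_j$ with $i \ne j$. An \emph{edge} is a
component of the intersection of three distinct cells of either kind.

Let $J$ be the ratio of the volumes of balls of radii $4\e$ and $\e/4$
in $\H^3$. The balls $B(x_i, \e/4)$ are embedded and disjoint, so any
ball of radius $3\e$ in $M$ contains at most $J$ of the $x_i$. In
particular, $V_i$ has at most $J$ faces, as adjacent centers are within
$2\e$ of each other.

\begin{proposition} \label{prop:cells}
After a small perturbation of the $x_i$, the following hold.
\begin{enumerate}
\item Each $V_i$ is a convex ball, and the tube cells are disjoint solid
tori.
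\item Any union of cells is a compact $3$-manifold, whose boundary is
tiled by the surfaces in which pairs of cells meet.
\item Each face is a disc with at most $2J$ edges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The injectivity radius at $x_i$ exceeds $5\e$, so we may work in
$\H^3$. The cell $V_i$ is the intersection of $B(x_i, \e)$ with the
half-spaces $\{ y : d(y, x_i) \le d(y,z) \}$, where $z$ runs over the
points of other sites within $2\e$ of $x_i$. It is therefore convex.

The cell of a tube $T$ lies in the $\e$-neighborhood of $T$, so the tube
cells are disjoint. Let $y \notin T$ be a point of this cell, and let
$z \ne y$ lie on the shortest segment from $y$ to $T$. For any other
site $s$,
\[ d(z,T) = d(y,T) - d(y,z) \le d(y,s) - d(y,z) \le d(z,s). \]
Equality throughout would force the segment to end on $s$ as well as on
$T$. So $z$ is an interior point of the cell. Thus each normal ray from
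the core of $T$ crosses the frontier of the cell exactly once, and the
cell is a solid torus.

(2) Suppose that $s_0, \ldots, s_r$ are the sites nearest to some point,
with $r \ge 1$. At most one is a tube, so we may assume that
$s_1, \ldots, s_r$ are points. Put $y_k = d(\cdot, s_k) - d(\cdot, s_0)$.
Moving $s_k$ alone changes $y_k$ alone, for $k \ge 1$, so
$(y_1, \ldots, y_r)$ is a submersion when the positions of these points
are included among the variables. By parametric transversality, for
almost every choice of the $x_i$, the functions $y_1, \ldots, y_r$ are
part of a smooth chart near every such point. In this chart the cells
are the sets $\{ y_k = \min(y_0, \ldots, y_r) \}$, where $y_0 = 0$. This
is the local structure of the cell decomposition dual to a
triangulation, and (2) follows.

(3) A face $V_i \cap V_j$ is the intersection of $V_i$ with a plane. It
is convex, and it is a surface by (2), so it is a disc. Its intersection
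with any third cell $V_l$ is convex too, and this accounts for at most
$J$ edges. Since the tube cells are disjoint, the remaining edges are
the gaps between these, or the whole boundary circle.
\end{proof}

\subsection{Surfaces between cells}

Let $f$ be a Morse function. Choose $t_i$ so that $F_{t_i}$ divides
$B(x_i, \e)$ into two parts of equal volume, and number the points so
that $t_1 \le \cdots \le t_n$. Let $n_k$ be the number of faces
$V_i \cap V_j$ with $i \le k < j$.

The relative isoperimetric inequality states that for each ball
$B \subset \H^3$ there is a $c > 0$ such that every set $E \subset B$ of
finite perimeter satisfies
\[ \area(\partial E \cap \operatorname{int} B) \ge
   c \min \{ \vol(E), \vol(B \setminus E) \}^{2/3}. \]
This follows from the Euclidean case \cite[Section 5.6]{eg} by a
bilipschitz change of metric.

\begin{proposition} \label{prop:faces}
There is a universal constant $a > 0$ such that $\area(f) \ge a$ and
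$a \, n_k \le J^2 \area(f)$ for all $k$.
\end{proposition}

\begin{proof}
By the isoperimetric inequality there is an $a > 0$ with the following
property. If $\{ f \le t \}$ and $\{ f \ge t \}$ each meet
$B(x_i, 3\e)$ in at least half the volume of an $\e$-ball, then $F_t$
has area at least $a$ in $B(x_i, 3\e)$. Taking $t = t_i$ gives the first
claim.

Now let $V_i \cap V_j$ be a face with $i \le k < j$. Then
$\{ f \le t_k \}$ contains half of $B(x_i, \e)$, and $\{ f \ge t_k \}$
contains half of $B(x_j, \e)$. Both balls lie in $B(x_i, 3\e)$, so
$F_{t_k}$ has area at least $a$ there. Sum over these $n_k$ faces. Each
$i$ occurs at most $J$ times, and each point of $M$ lies in at most $J$
of the balls $B(x_i, 3\e)$.
\end{proof}

Let $P_k$ be the union of $V_1, \ldots, V_k$ and those tube cells which
meet no $V_j$ with $j > k$. Thus a tube cell is added as soon as it is
surrounded, and $\emptyset = P_0 \subset \cdots \subset P_n = M$.

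\begin{proposition} \label{prop:genus}
The genus of $\partial P_k$ is at most $3J n_k$.
\end{proposition}

\begin{proof}
The surface $\partial P_k$ is the union of two subsurfaces $R$ and $U$
with common boundary. Here $R$ consists of the $n_k$ faces above, and
$U$ lies in the boundary tori of the tube cells outside $P_k$. None of
those cells is surrounded, so $U$ contains no whole torus. Hence every
component of $\partial P_k$ contains a face, and there are at most $n_k$
components.

Let $e \le 2J n_k$ be the number of edges in $R$. Then
$\chi(R) \ge -e$, and $\partial U = \partial R$ has at most $e$
components. The complement of $U$ in the tori includes at most $e$
discs, so $\chi(U) \ge -e$. Therefore
\[ \genus(\partial P_k) \le n_k - \tfrac12 \chi(\partial P_k)
   \le n_k + e \le 3J n_k . \qedhere \]
\end{proof}

\subsection{Adding handles}

We first check that a handle decomposition gives a linear splitting in
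the sense defined above, where lower boundaries contain no spheres.

\begin{proposition} \label{prop:handles}
If $M$ can be built one handle at a time so that the boundary always has
genus at most $w$, then the linear width of $M$ is at most $w$.
\end{proposition}

\begin{proof}
Each handle gives a cobordism between consecutive boundaries. This is a
compression body, except that its lower boundary may contain spheres.
The top boundary is the later end for index $0$ or $1$, and the earlier
end for index $2$ or $3$. Pair each cobordism with a collar of its top
boundary. Then cut $M$ along all spheres in the lower boundaries, and
cap them with balls. The resulting manifold has a linear splitting of
width at most $w$. Since $M$ is irreducible, this manifold is a copy of
$M$ together with some $3$-spheres, which we discard.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{theorem:main}]
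The ball $V_k$ meets $P_{k-1}$ in a union of at most $J$ faces. If there
are none, then $V_k$ is a $0$-handle. Otherwise, connect the components
of this union by fewer than $J$ disjoint arcs in the sphere
$\partial V_k$, and thicken the arcs to $1$-handles. The rest of the
sphere consists of discs, which thicken to $2$-handles, and the rest of
$V_k$ is a $3$-handle. Any tube cell which is now surrounded is added as
a $2$-handle and a $3$-handle. This builds $P_k$ from $P_{k-1}$.

Only $1$-handles can increase the genus of the boundary, and each does
so by at most one. Propositions \ref{prop:faces}, \ref{prop:genus} and
\ref{prop:handles} now give
\[ \text{linear width}(M) \le 3J \max_k n_k + J \le
   \frac{4J^3}{a} \area(f). \]
As $f$ was arbitrary, we may take $K = a/(4J^3)$.
\end{proof}

\section{Width bounds area} \label{section:upper}

In this section we turn a linear splitting into a Morse function, by way
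of a finite sequence of polyhedral regions.

Given a geodesic triangulation of $M$, a \emph{region} $X$ is a union of
tetrahedra. Unions and intersections of regions are taken as sets of
tetrahedra. We write $\norm{\partial X}$ for the total area of the
triangles which have $X$ on exactly one side. An embedded convex
polyhedron is \emph{$\delta$-small} if its boundary, and each of its
plane sections, has area at most $\delta$.

\begin{definition}
An \emph{$(A,\delta)$-sweepout} consists of a geodesic triangulation of
$M$, regions $\emptyset = X_0, X_1, \ldots, X_m = M$, and $\delta$-small
regions $Q_1, \ldots, Q_m$, such that
\[ \norm{\partial X_k} \le A \quad \text{and} \quad
   X_k \subset X_{k-1} \cup Q_k \qquad (1 \le k \le m). \]
\end{definition}

The $X_k$ need not be nested, and their boundaries need not be
manifolds. The upper bound in Theorem \ref{theorem:main} follows from
the next two propositions by letting $\delta$ tend to zero.

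\begin{proposition} \label{prop:sweepout}
If $M$ has a linear splitting of width $g$, then it has a
$(4\pi g, \delta)$-sweepout for every $\delta > 0$.
\end{proposition}

\begin{proposition} \label{prop:morse}
If $M$ has an $(A,\delta)$-sweepout, then its Morse area is at most
$A + 2\delta$.
\end{proposition}

\subsection{Straight surfaces}

Let $\Lambda \subset \R^{3,1}$ be the open convex cone over the
hyperboloid $\H^3$. The group $\pi_1 M$ acts linearly on $\Lambda$. The
quotient $N$ contains $M$, and radial projection gives a retraction
$p \colon N \to M$.

Triangulations of surfaces and $2$-complexes may have identifications
among the sides and corners of a triangle. A map from a triangulated
$2$-complex to $N$ is \emph{straight} if on each simplex it lifts to an
affine map to $\Lambda$. A straight map remains straight after
subdivision. Given any map $u$ and a triangulation $\T$ of its domain,
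let $u^{\T}$ be the straight map whose lift agrees with that of $u$ at
the vertices. Since $\Lambda$ is convex, linear interpolation of lifts
is a homotopy from $u$ to $u^{\T}$.

Under $p$, a straight triangle becomes a possibly degenerate geodesic
triangle, which has area less than $\pi$. The \emph{area} of a straight
map is the sum of these areas. It is unchanged by subdivision, and it
depends continuously on the lifted positions of the vertices.

A \emph{one-vertex triangulation} of a closed orientable surface without
sphere components has one vertex in each component. A component of genus
$h$ then has $4h - 2$ triangles. A \emph{flip} regards the two triangles
adjacent to an edge as a square, and replaces that edge by the other
diagonal. Any two one-vertex triangulations are related by a finite
sequence of isotopies and flips; see Hatcher \cite{hatcher}.

We straighten the compression bodies first, and then the products
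between them.

\begin{proposition} \label{prop:body}
Let $C$ be a connected compression body other than a ball. Every map
$C \to N$ is homotopic to one whose image is a finite union of straight
triangles and edges, and which is straight on $\partial C$ for some
one-vertex triangulation.
\end{proposition}

\begin{proof}
Write $C$ as a boundary connected sum of solid tori and products
$F \times [0,1]$, one for each component $F$ of $\partial_- C$. There is
a homotopy equivalence $\rho$ from $C$ to a wedge $W$ of the surfaces
$F$ and the cores of the solid tori. On $\partial_- C$ it is the
inclusion. On $\partial_+ C$ it pinches the connected sum to the wedge
of its summands, and projects the boundary of each solid torus to its
core.

We make this last map simplicial. Present each summand of $\partial_+ C$
by a standard polygon, using a longitude and a meridian for each solid
torus. Present $\partial_+ C$ by the polygon whose boundary word is the
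concatenation of their words. Triangulate every polygon by the diagonals
from its first corner. Suppose the corners $c_l, \ldots, c_{l'}$ of the
large polygon correspond to the corners $c'_0, \ldots, c'_{l'-l} = c'_0$
of a summand. For $l \le i < l'$, map the triangle $c_0 c_i c_{i+1}$
affinely onto the possibly degenerate triangle
$c'_0 c'_{i-l} c'_{i-l+1}$. For a solid torus, follow this by the
projection of the square onto its longitudinal side. This defines a
simplicial map $\partial_+ C \to W$. It agrees with $\rho$ on $\pi_1$,
and $W$ is aspherical, so after a homotopy we may assume that $\rho$
restricts to it.

Any map $C \to N$ is homotopic to $u \circ \rho$ for some
$u \colon W \to N$, and we may take $u$ to be straight.
\end{proof}

\begin{proposition} \label{prop:product}
Let $S$ be a closed orientable surface of genus at most $g$, with no
sphere components. Let $u \colon S \times [0,1] \to N$ be a map whose
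ends $u_0$ and $u_1$ are straight for one-vertex triangulations $\T_0$
and $\T_1$, and let $r > 0$. Then $u$ is homotopic rel ends to a map $v$
for which there are times $0 = t_0 < \cdots < t_l = 1$ such that:
\begin{enumerate}
\item each $v_{t_k}$ is straight for some triangulation, with area less
than $4\pi g$;
\item $pv(S \times [t_{k-1}, t_k])$ lies in the union of
$pv(S \times \{t_k\})$ and a ball of radius $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Join $u_0$ to $u_1$ by the following families of straight maps. Start
with $(u_t)^{\T_0}$, for $0 \le t \le 1$. Then pass from $\T_0$ to
$\T_1$ by isotopies and flips. For an isotopy $\T_s$, use the family
$(u_1)^{\T_s}$. For a flip from $\T$ to $\T'$, interpolate linearly
between the lifts of $(u_1)^{\T}$ and $(u_1)^{\T'}$. The interpolating
maps are straight for the subdivision containing both diagonals, which
has two extra triangles.

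The concatenation of these families has a lift to $\Lambda$ with the
same ends and the same equivariance as the lift of $u$. So it is
homotopic to $u$ rel ends, by linear interpolation. Each family, after
reparameterizing $S$ by an isotopy if necessary, is straight for a fixed
triangulation with at most $4g$ triangles. Its members therefore have
area less than $4\pi g$.

Treat each family separately. Subdivide its triangulation until it is
simplicial and, throughout the family, the image in $M$ of every vertex
star has diameter less than $r/2$. The family is now a path in the space
of lifted vertex positions, and the bounds on area and diameter are open
conditions in that space. Replace it by a nearby path with the same
endpoints which moves one vertex at a time, by less than $r/2$ in $M$.
During each move the map is stationary outside one star, and the image
of that star stays in a ball of radius $r$. Take the $t_k$ to be the
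times between moves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sweepout}]
Choose $r$ so that every ball of radius $r$ in $M$ lies in a
$\delta$-small geodesic tetrahedron. Thicken the surfaces of the
splitting, so that
\[ M = C_1 \cup (S_1 \times [0,1]) \cup C_2 \cup \cdots \cup
   (S_{2n-1} \times [0,1]) \cup C_{2n}. \]
Each $S_j$ has genus at most $g$. None has a sphere component: lower
boundaries contain no spheres, and a sphere in a top boundary would
bound a ball on both sides. Homotope the inclusion $M \to N$ using
Proposition \ref{prop:body} on each component of each $C_j$, and then
Proposition \ref{prop:product} on each product. Composing with $p$ gives
a map $\Phi \colon M \to M$ homotopic to the identity.

Adding the compression bodies and the slices $S_j \times [t_{k-1},t_k]$
in order, we obtain compact submanifolds
$\emptyset = Y_0 \subset \cdots \subset Y_m = M$. Each
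$\Phi(\partial Y_k)$ lies in a union of geodesic triangles of total area
at most $4\pi g$. Each $\Phi(Y_k \setminus Y_{k-1})$ lies in the union
of finitely many geodesic triangles and a $\delta$-small tetrahedron
$Q_k$. Take a simplicial geodesic triangulation of $M$ whose
$2$-skeleton contains all these triangles and all the $\partial Q_k$.
One is obtained from any geodesic triangulation by cutting along planes
and subdividing.

The mod $2$ degree of $\Phi|Y_k$ is defined and locally constant on the
complement of $\Phi(\partial Y_k)$. Let $X_k$ be the union of the
tetrahedra over whose interiors it is $1$. Then $X_0 = \emptyset$, and
$X_m = M$ because $\Phi$ has degree one. Local constancy gives
$\partial X_k \subset \Phi(\partial Y_k)$, so
$\norm{\partial X_k} \le 4\pi g$. Finally, the interior of a tetrahedron
outside $Q_k$ has the same preimage in $Y_k$ as in $Y_{k-1}$, so
$X_k \subset X_{k-1} \cup Q_k$.
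\end{proof}

\subsection{Nested regions}

Checking one triangle at a time shows that any two regions satisfy
\begin{equation} \label{eq:submodular}
\norm{\partial (X \cap X')} + \norm{\partial (X \cup X')} \le
\norm{\partial X} + \norm{\partial X'}.
\end{equation}

\begin{proposition} \label{prop:nested}
If $M$ has an $(A,\delta)$-sweepout, then it has one in which
$X_{k-1} \subset X_k$ and $\area(\partial X_k \cap Q_k) \le \delta$ for
all $k$.
\end{proposition}

\begin{proof}
Fix the triangulation and the $Q_k$. Among the finitely many
$(A,\delta)$-sweepouts with these data, choose one which minimizes
$\sum \norm{\partial X_k}$ and, subject to that, $\sum \vol(X_k)$.
Replacing $X_k$ by a region $X$ with
$X_k \subset X \subset X_{k-1} \cup Q_k$ preserves the required
inclusions. So every such $X$ has
$\norm{\partial X} \ge \norm{\partial X_k}$.

Take $X = X_{k-1} \cup X_k$. By \eqref{eq:submodular},
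$\norm{\partial (X_{k-1} \cap X_k)} \le \norm{\partial X_{k-1}}$.
Replacing $X_{k-1}$ by $X_{k-1} \cap X_k$ also preserves the required
inclusions, so by minimality it changes nothing. Thus
$X_{k-1} \subset X_k$.

Now take $X = X_k \cup Q_k$. Then
\[ \norm{\partial X_k} \le \norm{\partial X} \le \norm{\partial X_k} -
   \area(\partial X_k \cap Q_k) + \norm{\partial Q_k}, \]
and $\norm{\partial Q_k} \le \delta$.
\end{proof}

\subsection{Morse functions from nested regions}

Call a smooth map $\Psi \colon M \to M$ a \emph{squeeze} if it is a
$C^1$ limit of diffeomorphisms. A composition of squeezes is a squeeze.
Write $\area(\Psi|F)$ for the integral over a surface $F$ of the
Jacobian of $\Psi|F$. For any Morse function $f$ and any squeeze $\Psi$,
\begin{equation} \label{eq:squeeze}
\text{Morse area}(M) \le \sup_t \, \area(\Psi|F_t).
\end{equation}
Indeed, if $\psi$ is a diffeomorphism, then $f \circ \psi^{-1}$ is a
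Morse function with level sets $\psi(F_t)$. As $\psi$ tends to $\Psi$,
their areas converge to $\area(\Psi|F_t)$ uniformly in $t$, because
$\area(f)$ is finite.

The next proposition lets us ignore whatever happens near a graph.

\begin{proposition} \label{prop:graph}
Let $\Gamma \subset M$ be a finite union of embedded geodesic segments,
and let $\eta > 0$. There is a squeeze $\Psi$, with Lipschitz constant
less than $1 + \eta$, whose derivative has rank at most one on an open
neighborhood $U$ of $\Gamma$.
\end{proposition}

\begin{proof}
For a single segment $\gamma$, take Fermi coordinates
$(y,z) \in \R \times \R^2$ along a slight extension of $\gamma$. Fix a
smooth cutoff $b(y) \in [0,1]$, supported in the extension and equal to
$1$ near $\gamma$. Since $\int_0 dr/r$ diverges, for each small
$\sigma > 0$ there is a smooth non-increasing function $\lambda(r)$,
equal to $1$ near $0$ and to $0$ for $r \ge \sigma$, with
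$r \norm{\lambda'(r)} \le \sigma$. Define
\[ \Psi_\gamma(y,z) = \big( y, \, (1 - b(y) \lambda(\norm{z})) \, z \big), \]
and extend by the identity. Replacing $b$ by $sb$, for $0 < s < 1$,
gives a diffeomorphism, so $\Psi_\gamma$ is a squeeze. It has rank one
near $\gamma$, moves points by at most $\sigma$, and has Lipschitz
constant $1 + O(\sigma)$.

Now suppose that $\Psi$ and $U$ have been found for $\Gamma$. If
$\sigma$ is small enough, then $\Psi_\gamma$ maps a neighborhood of
$\Gamma$ into $U$, and $\Psi \circ \Psi_\gamma$ still has Lipschitz
constant less than $1 + \eta$. So $\Psi \circ \Psi_\gamma$ works for
$\Gamma \cup \gamma$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:morse}]
Take a sweepout as in Proposition \ref{prop:nested}, subdividing if
necessary so that the triangulation is simplicial. Give a tetrahedron
the \emph{label} $k$ if it lies in $X_k$ but not in $X_{k-1}$; it then
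lies in $Q_k$. Near $Q_k$ choose a function $\phi_k$, with values in
$(0,1)$, which is affine in Klein coordinates and is non-constant on
every triangle in $Q_k$. Its level sets in $Q_k$ are plane sections, so
they have area at most $\delta$. Fix $\eta > 0$, and let $\Psi$ and $U$
be given by Proposition \ref{prop:graph} for the $1$-skeleton.

We first define a second squeeze $\Theta$, which collapses a slab onto
each triangle $\tau$ separating different labels. Choose a closed disc
$D$ in the interior of $\tau$, with $\tau \setminus U$ in the interior
of $D$. Choose a smooth $b \colon D \to [0,1]$ which is $0$ near
$\partial D$ and $1$ near $\tau \setminus U$. Take a collar
$D \times [-1,1]$, with coordinates $(y,z)$, such that $z > 0$ on the
side with the larger label. Make these collars so thin that they are
disjoint, each meets the $2$-skeleton only in $D \times \{0\}$, and the
fibers over the closure of $\{ b < 1 \}$ lie in $U$.

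Let $\theta(z)$ be a smooth function which vanishes for
$\norm{z} \le \frac12$, has positive derivative elsewhere, and equals
$z$ near $\pm 1$. Set
\[ \Theta(y,z) = \big( y, \, (1 - b(y)) z + b(y) \theta(z) \big) \]
in the collars, and extend by the identity. Replacing $b$ by $sb$ again
shows that $\Theta$ is a squeeze. Let $\Omega$ be the compact set
$\Theta^{-1}(M \setminus U)$. Then $b = 1$ near every point of $\Omega$
in a collar, and $\Psi \circ \Theta$ has rank at most one outside
$\Omega$. We call the part of a collar with $\norm{z} \le \frac12$ a
\emph{slab}.

Next we define $f$ near $\Omega$. Outside the collars, in a tetrahedron
with label $k$, set $f = k + \phi_k$. In a collar between labels
$i < j$, set
\[ f = (1 - \beta(z)) \, (i + \phi_i \circ \Theta) +
       \beta(z) \, (j + \phi_j \circ \Theta), \]
where $\beta$ is smooth, equals $0$ for $z \le -\frac12$, equals $1$ for
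$z \ge \frac12$, and has positive derivative in between. These formulas
fit together smoothly.

The function $f$ has no critical points in $\Omega$. For
$\norm{z} < \frac12$ we have $\partial f / \partial z > 0$, because
$\Theta(y,z) = (y,0)$ and $j + \phi_j > i + \phi_i$. For
$z = \pm \frac12$ the derivative in the $y$ directions is that of
$\phi_i|\tau$ or $\phi_j|\tau$, which is non-zero. Outside the slabs,
$\Theta$ is a local diffeomorphism and $f = k + \phi_k \circ \Theta$,
where $k$ is the label. We may therefore extend $f$ to a Morse function
on $M$ without changing it near $\Omega$.

Finally we estimate the level sets. The map $\Theta$ identifies two
points of $\Omega$ only if they lie on the same fiber of a slab, and $f$
is strictly increasing along such a fiber. So $\Theta$ is injective on
$F_t \cap \Omega$, and it suffices to bound the area of the image. Let
$k$ be the integer with $k \le t < k+1$. We may assume $1 \le k \le m$,
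as otherwise $F_t \cap \Omega$ is empty. Points of $F_t \cap \Omega$
outside the slabs have label $k$, and map into the plane section
$\{ \phi_k = t - k \}$ of $Q_k$. A point of $F_t \cap \Omega$ in a slab
maps into a triangle with labels $i < j$, where $i \le k \le j$. This
triangle lies in $\partial X_{k-1}$ if $i < k$, and in
$\partial X_k \cap Q_k$ if $i = k$. Hence
\[ \area(\Theta|F_t \cap \Omega) \le \delta + \norm{\partial X_{k-1}} +
   \area(\partial X_k \cap Q_k) \le A + 2\delta . \]
The rest of $F_t$ contributes nothing to
$\area(\Psi \circ \Theta|F_t)$. By \eqref{eq:squeeze}, the Morse area of
$M$ is at most $(1+\eta)^2 (A + 2\delta)$, and $\eta$ was arbitrary.
\end{proof}

This proves the upper bound, and completes the proof of Theorem
\ref{theorem:main}.

\end{document}
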